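\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\PP{\mathbb P}
\newcommand\X{\mathcal X}
\newcommand\I{\mathcal I}
\newcommand\T{\mathcal T}
\renewcommand\O{\mathcal O}
\newcommand\g{\mathfrak g}
\newcommand\p{\mathfrak p}
\newcommand\q{\mathfrak q}
\newcommand\db{\bar\partial}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\rk{rank}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Id{Id}
\DeclareMathOperator\FS{FS}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}

\title[The Gieseker--Morrison theorem]
{The Gieseker--Morrison theorem in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

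\begin{abstract} \noindent
A high twist of a vector bundle $E$ embeds a polarised manifold $(X,L)$ in a
Grassmannian. For curves, Gieseker--Morrison and Schmitt showed that the image
is GIT stable exactly when $E$ is stable. We prove this in every dimension and
rank when $(X,L)$ has constant scalar curvature and discrete automorphisms: if
the slope stable factors of $E$ are locally free, then the image is Chow
(semi)stable if and only if $E$ is Gieseker (semi)stable. In particular slope
stable bundles on canonically polarised and Calabi--Yau manifolds give stable
points. K-semistability of $X$ is necessary, and examples on K3 surfaces show
that the theorem is false without the condition on the factors.
\end{abstract}

\maketitle

\section{Introduction; stability in the Grassmannian}

Let $E$ be a rank $r$ vector bundle on a polarised complex manifold $(X,L)$.
For $k\gg0$ the space $V=H^0(E\otimes L^k)$ embeds $X$ in the Grassmannian of
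$r$-dimensional quotients of $V$,
\begin{equation}\label{emb}
X\ \subset\ \Gr(V,r)\ \subset\ \PP(\Lambda^rV^*).
\end{equation}
The $SL(V)$-orbit of the image remembers both the manifold and the bundle. We
call $(X,E(k))$ \emph{Chow (semi)stable} if the Chow point of the image is GIT
(semi)stable for $SL(V)$. Chow stability implies stability of all sufficiently
high Hilbert points.

Gieseker and Morrison \cite{GM} introduced this problem in order to let a curve
and a bundle on it vary together. They showed that for rank two bundles on
smooth curves Hilbert stability agrees with slope stability, and Schmitt
\cite{Sch} extended this to all ranks. In higher dimensions the case $r=1$
already contains the asymptotic Chow stability of $X$. Donaldson \cite{Do} proved
that under the hypothesis
\begin{equation}\label{csck}
\begin{array}{l}
c_1(L)\text{ contains a K\"ahler metric $\omega$ of constant scalar curvature,}\\
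\text{and }\operatorname{Aut}(X,L)/\C^\times\text{ is discrete.}
\end{array}
\end{equation}
The results known to us in higher rank and dimension concern other GIT problems.
Wang \cite{W1,W2} keeps $X$ and a volume form fixed, which leads to the Gieseker
point of $E$. Seyyedali \cite{Se} and Keller--Ross \cite{KR} study the Chow point
of the ruled manifold $\PP(E)$. Garcia-Fernandez and Ross \cite{GR} embed $X$ in
the product of a projective space and a Grassmannian, with a separate group
acting on each.

To state the result for (\ref{emb}), say that $E$ has \emph{locally free
factors} if it is filtered by subbundles whose successive quotients are slope
stable bundles of the same slope as $E$. This holds for every slope stable
bundle, and for every semistable bundle on a curve.

\begin{thm}\label{main}
Suppose that $(X,L)$ satisfies (\ref{csck}) and that $E$ has locally free
factors. Then for all $k\gg0$,
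$$
(X,E(k))\text{ is Chow (semi)stable}\quad\Longleftrightarrow\quad
E\text{ is Gieseker (semi)stable}.
$$
\end{thm}

Neither hypothesis can simply be dropped. Chow semistability for infinitely
many $k$ forces $(X,L)$ to be K-semistable (Proposition \ref{Kss}). And every
polarised K3 surface carries a Gieseker stable bundle for which $(X,E(k))$ is
Chow unstable for all $k\gg0$ (Theorem \ref{K3}), so the literal analogue of the
theorem for curves is false. We do not obtain a criterion for bundles with
singular factors, nor a bound on $k$ which is uniform in families.

The proof uses Donaldson's strategy \cite{Do} of building approximately
balanced metrics and correcting them with a lower bound for a Hessian; the bound
follows the pattern of \cite{PS,W2}. When $E$ is strictly slope semistable there
is no Hermitian--Einstein metric to start from. As in work on related equations
\cite{Le,BS,DMS,ST} we start from the graded object, which leaves a finite
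dimensional obstruction. This obstruction involves several powers of $k$ at
once, and we never compute it beyond leading order. Instead we minimise the Chow
norm over a thin tube around the whole noncompact family of approximate
solutions. Gieseker stability stops the minimum escaping to infinity, and the
leading term keeps it off the boundary.

Section \ref{chow} sets up the Chow norm and derives the necessary conditions
from the Hilbert--Mumford criterion. The approximate solutions are built in
Section \ref{approx} and the Hessian is estimated in Section \ref{hess}. Section
\ref{min} completes the proof and Section \ref{egs} contains the examples.

\section{Notation}

Throughout $X$ is a connected complex projective manifold of dimension $n\ge1$,
and
$$
E(k)=E\otimes L^k,\qquad V=H^0(E(k)),\qquad N=\dim V,\qquad D=c_1(E(k))^n.
$$
Curvature forms include the factor $i/2\pi$, and $dd^c=\frac i{2\pi}\partial\db$.
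On $\End V$ we use the Hilbert--Schmidt norm of the inner product at hand.

We use Gieseker stability in the form due to Le Potier and Simpson
(\cite{HL} Theorem 4.4.1). If $E$ is Gieseker semistable then for $k\gg0$
\emph{every} subsheaf $F\subset E$ with $0<\rk F<r$ satisfies
\begin{equation}\label{LP}
h^0(F(k))/N\le\rk F/r,
\end{equation}
with strict inequality if $E$ is Gieseker stable.

From Section \ref{approx} on there is a large integer $q$, the order of
approximation. A quantity is \emph{tame} if it is at most $k^C$ for $k\gg0$, and
\emph{negligible} if it is at most $k^{C-q}$ for $k\gg0$, where $C$ does not
depend on $q$. These bounds are always uniform in the parameter $g$ introduced
there. We choose first a small number $\epsilon$, then $q$, then $k$.

\section{The Chow norm and Hilbert--Mumford weights}\label{chow}

An inner product $H$ on $V$ induces a quotient metric $\FS(H)$ on $E(k)$. Write
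$\det\FS(H)=e^{-\phi_H}$ and let $\omega_H$ be its curvature. Let $P(x)\in\End V$
be the orthogonal projection whose kernel $S_x$ is the space of sections
vanishing at $x$, so that $\operatorname{im}P\cong E(k)$. Put
\begin{equation}\label{Z}
Z(H)=\frac1r\,\mathcal E(\phi_H)+\frac1N\log\det H,\qquad
M(H)=\frac1{rD}\int_XP\,\omega_H^n-\frac{\Id}N\,.
\end{equation}
Here $\mathcal E$ is the Monge--Amp\`ere energy, whose derivative is
$D^{-1}\int\dot\phi\,\omega_\phi^n$. The function $Z$ is invariant under scaling
$H$. By Zhang's theorem \cite{Zh}, applied to the Pl\"ucker embedding, it is a
positive multiple of the logarithm of a continuous norm on the orbit of the Chow
form, up to a constant. So Chow stability means that $Z$ is proper modulo
scaling.

The tangent bundle of the Grassmannian restricts to $\Hom(S,E(k))$, and the
derivative of the embedding is $\beta=-\partial P$. A Hermitian $A\in\End V$
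gives a holomorphic section of this bundle, which we split into tangential and
normal parts:
\begin{equation}\label{split}
\xi_A=PA(1-P)=\beta(w_A)+\nu_A,\qquad w_A\in C^\infty(T_X),\quad
\nu_A\perp\beta(T_X).
\end{equation}
Along the geodesic $H_\tau=H(e^{-\tau A}\,\cdot\,,\cdot\,)$ we have
$\dot\phi=\tr(AP)$ and $\ddot\phi=|\xi_A|^2$. This gives the standard formulae
\begin{equation}\label{deriv}
\dot Z=\tr(AM),\qquad \ddot Z=\frac1{rD}\int_X|\nu_A|^2\,\omega_H^n\ \ge0.
\end{equation}

Suppose that $As_i=-\rho_is_i$ for an orthonormal basis $(s_i)$ and integers
$\rho_i\ge0$. The Hilbert--Mumford weight is
$w=\lim_{\tau\to\infty}Z(H_\tau)/\tau$. It depends only on the submodule
$\bigoplus_i t^{\rho_i}\C[t]s_i\subset V[t]$, and Chow (semi)stability means that
$w>0$ (respectively $w\ge0$) unless the $\rho_i$ are all equal. The $r$-fold
wedges of the $t^{\rho_i}s_i$ generate an ideal on $X\times\C$, which we extend
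trivially to $X\times\PP^1$. If $\Gamma$ is the exceptional divisor of its blow
up, Mumford's formula (\cite{Mu} Theorem 2.9) reads
\begin{equation}\label{mum}
w=\frac{\sum\rho_i}N+\frac{\big(c_1(E(k))-\Gamma\big)^{n+1}}{r(n+1)D}\,.
\end{equation}

\begin{prop}\label{easy}
If $E$ is not Gieseker (semi)stable, then $(X,E(k))$ is not Chow (semi)stable
for any $k\gg0$.
\end{prop}

\begin{proof}
Let $F\subset E$ have rank $s$, with $0<s<r$. Give weight $0$ to $H^0(F(k))$ and
weight $1$ to a complement. A nonzero wedge of $r$ basis elements has at least
$r-s$ factors from the complement, so $\phi_{H_\tau}\le\phi_H-(r-s)\tau$. Since
$\mathcal E$ is monotone, $w\le s/r-h^0(F(k))/N$.
\end{proof}

\begin{prop}\label{Kss}
If $(X,E(k))$ is Chow semistable for infinitely many $k$, then $(X,L)$ is
K-semistable.
\end{prop}

\begin{proof}
By \cite{RT,Od} it is enough to consider the normalised blow up $\X$ of
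$X\times\PP^1$ in a $\C^\times$-invariant ideal supported over $0$. Let $Q$ be
the exceptional divisor and $\bar S=-nK_X.L^{n-1}/L^n$. We must show that
$$
DF=K_{\X/\PP^1}.(L-cQ)^n+\frac{\bar S}{n+1}(L-cQ)^{n+1}\ \ge0
$$
when $L-cQ$ is semi-ample over $\PP^1$. By continuity we may take it to be ample
over $\PP^1$.

Put $j=\lfloor ck\rfloor$ and $R=kL+c_1(E)/r$. For $k\gg0$ the bundle
$E(k)(-jQ)$ is globally generated over $\C$ and has no higher direct images on
$\PP^1$. Its sections form a graded submodule of $V[t]$, for which $\Gamma=rjQ$.
By Riemann--Roch,
\begin{align*}
\sum\rho_i&=-r\left(\frac{(R-jQ)^{n+1}}{(n+1)!}
-\frac{K_{\X/\PP^1}.(R-jQ)^n}{2\,n!}\right)+O(k^{n-1}),\\
N&=\frac{rR^n}{n!}\left(1+\frac{\bar S}{2k}+O(k^{-2})\right).
\end{align*}
The terms of order $k$ in (\ref{mum}) cancel, and $w\to DF/(2L^n)$ as
$k\to\infty$.
\end{proof}

\section{Approximately balanced metrics}\label{approx}

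Assume from now on the hypotheses of Theorem \ref{main}. Fix a metric $h_L$ on
$L$ with curvature $\omega$.

\subsection*{The graded object}
Let $E_0$ be the direct sum of the stable factors of $E$. By \cite{UY} it has a
Hermitian--Einstein metric $h_0$ for which the factors are orthogonal. The
algebra $\g=H^0(\End E_0)$ consists of the parallel endomorphisms. Write $\q$
for its Hermitian elements and $\p\subset\q$ for those of trace zero. Let $G$ be
the reductive group of elements of determinant one; it acts on sections of $E_0$
pointwise. We write $\langle\,\cdot\,,\cdot\,\rangle$ for the $L^2$ product of
endomorphisms or of forms, using $h_0$ and $\omega^n/L^n$.

Splitting the filtration smoothly gives $E=(E_0,\db_0+\alpha_1)$ with $\alpha_1$
strictly upper triangular. We may assume that $\db_0^*\alpha_1=0$. Indeed, a
gauge transformation $1+u$ with $u$ on the $i$th superdiagonal changes that
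superdiagonal of $\alpha_1$ by $-\db_0u$ and leaves the earlier ones alone, so
the superdiagonals can be made coclosed one at a time.

The forms $\alpha_g=g\alpha_1g^{-1}$, $g\in G$, span a finite dimensional space
$W$ of coclosed, trace free forms. Define $\mu\colon W\to\p$ by
$$
\langle\mu(\alpha),f\rangle=\langle[f,\alpha],\alpha\rangle,\qquad f\in\p.
$$
Since $\alpha_1$ is strictly triangular, $0$ lies in the closure of its orbit.
The vectors with this property form a closed cone in $W$, and by the Kempf--Ness
theorem $\mu$ vanishes on this cone only at $0$. So there is $c_0>0$ such that
\begin{equation}\label{null}
|\mu(\alpha_g)|\ge c_0|\alpha_g|^2\qquad\text{for all }g\in G.
\end{equation}

\subsection*{The Bergman kernel}
Take $g\in G$, a pointwise trace free Hermitian endomorphism $s$ of $E_0$, and a
real function $\varphi$. The map $e^sg$ identifies $E$ with $E_0$ carrying the
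operator
$$
\db=e^s\circ(\db_0+\alpha_g)\circ e^{-s}.
$$
We work in this gauge, with the metric $h=h_0\otimes h_L^ke^{-k\varphi}$ on
$E(k)$. The curvature of $\det h$ is $rk\Omega$, where
$$
\Omega=\omega+dd^c\varphi+\theta/k
$$
and $r\theta$ is the curvature of $\det h_0$. Give $V$ the $L^2$ product defined
by $h$ and the probability measure proportional to $\Omega^n$. The Bergman
endomorphism is $B(x)=\mathrm{ev}_x\,\mathrm{ev}_x^*\in\End E_x$.

\begin{prop}\label{formal}
For $\epsilon>0$ small there are $s_j(\alpha)$, $\varphi_{j+1}(\alpha)$ and
$m_j(\alpha)\in\p$, for $j\ge0$, depending smoothly on $\alpha\in W$ with
$|\alpha|\le2\epsilon$, which have the following property. If
$$
\alpha=\alpha_g,\qquad s=\sum_{j=0}^qk^{-j}s_j,\qquad
\varphi=\sum_{j=1}^qk^{-j}\varphi_j,\qquad m=\sum_{j=0}^qk^{-j}m_j,
$$
then, in every $C^l$ norm and uniformly in $g$,
\begin{equation}\label{B}
B=\frac Nr\Big(\Id+\frac mk+O(k^{-q})\Big).
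\end{equation}
Moreover $s_0=O(|\alpha|^2)$ and $m_0=c\,\mu(\alpha)+O(|\alpha|^3)$ for a
constant $c>0$.
\end{prop}

\begin{proof}
Put $\omega_\varphi=\omega+dd^c\varphi$. With respect to the measure
$\omega_\varphi^n/n!$, the Bergman endomorphism has an asymptotic expansion
$$
k^n\Big(\Id+k^{-1}\big(\Lambda F+\tfrac12S(\omega_\varphi)\big)+\ldots\Big).
$$
Here $F$ is the curvature of $(\db,h_0)$, $\Lambda$ is contraction with
$\omega_\varphi$, and $S$ is the contraction of the Ricci form. The coefficients
are universal polynomials in the curvatures and their derivatives, and the
expansion holds in $C^l$ uniformly for data bounded in $C^\infty$ (\cite{MM}
Theorems 4.1.1 and 4.1.2).

To pass to $\Omega^n$ we multiply $h_0$ by
$\Omega^n/\omega_\varphi^n=1+k^{-1}\Lambda\theta+\ldots$ and divide the result by
the same function. So, up to a constant factor, $B$ has an expansion of the same
kind with first coefficient
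\begin{equation}\label{b1}
\Lambda F^\circ+\tfrac12S(\omega_\varphi)\Id,
\end{equation}
where $F^\circ$ is the trace free part of $F$. The formulae for the coefficients
make sense for all $\alpha\in W$, integrable or not.

Set $\varphi=0$. At $\alpha=s=0$ the derivative of $\Lambda F^\circ$ in $s$ is a
nonzero multiple of the Laplacian, with kernel and cokernel $\p$. The implicit
function theorem gives $s_0(\alpha)\perp\p$ with
$\Lambda F^\circ=m_0(\alpha)\in\p$. The part of $\Lambda F^\circ$ linear in
$\alpha$ vanishes by the K\"ahler identities, because $\db_0^*\alpha=0$. Hence
$s_0=O(|\alpha|^2)$. In a unitary coframe the quadratic part is a positive
multiple of $\sum_i[\alpha_{\bar\imath},\alpha_{\bar\imath}^*]$, whose projection
to $\p$ is $\mu(\alpha)$. This proves the last claim. Shrink $\epsilon$ so that
the derivative $\Delta_\alpha$ of $\Lambda F^\circ$ at $s_0(\alpha)$ remains
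invertible from $\p^\perp$ to the quotient by $\p$.

For $j\ge1$ the coefficient of $k^{-j-1}$ has the form
$$
(\mathcal L\varphi_j)\Id+\Delta_\alpha s_j+R_\alpha\varphi_j
+(\text{terms determined by earlier choices}).
$$
Here $\mathcal L$ is the linearisation of $S/2$, and the trace free term
$R_\alpha\varphi_j$ comes from varying $\Lambda$ in (\ref{b1}). By (\ref{csck}),
$\mathcal L$ is invertible on functions modulo constants. Choose $\varphi_j$ to
make the trace constant, then $s_j$ to put the trace free part in $\p$. Finally
the scalar factor in (\ref{B}) is fixed by the fact that $\tr B$ has average
$N$.
\end{proof}

Call the resulting inner product $H_g$. It is defined for
$|\alpha_g|\le2\epsilon$. For a smooth endomorphism $f$ of $E_0$, let
$T(f)\in\End V$ be multiplication by $f$ followed by orthogonal projection to
$V$. By H\"ormander's estimate, the part of $fv$ orthogonal to $V$ has norm
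$O(k^{-1/2})\|f\|_{C^1}\|v\|$ for $v\in V$. Also $\tr T(f)$ is the average of
$\tr(fB)$. So for Hermitian $f,f'$,
\begin{equation}\label{toep}
\frac rN\tr\big(T(f')T(f)\big)=\langle f',f\rangle
+O(k^{-1/2})\|f'\|_{C^0}\|f\|_{C^1}.
\end{equation}

\begin{lem}\label{moment}
Up to a negligible error, $M(H_g)=T(m')/N$, where $m'\in\q$ and
$m'=-m_0/k+O(k^{-2})$.
\end{lem}

\begin{proof}
We have $\det\FS(H_g)=\det h/\det B$. Since $m$ is parallel, $\det(\Id+m/k)$ is
constant on $X$. Thus
\begin{equation}\label{om}
\omega_{H_g}=rk\Omega+O(k^{-q}).
\end{equation}
As $P=\mathrm{ev}^*B^{-1}\mathrm{ev}$, it follows that $M(H_g)$ is
$T(B^{-1})/r-\Id/N$ up to a negligible error. Take $m'=(\Id+m/k)^{-1}-\Id$.
\end{proof}

\begin{lem}\label{vary}
Let $f\in\p$ and $g_\tau=e^{-\tau f/2}g$, where $|\alpha_g|\le\epsilon$. At
$\tau=0$,
$$
\frac d{d\tau}|\alpha_{g_\tau}|^2=-\langle\mu(\alpha_g),f\rangle,\qquad
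\frac d{d\tau}H_{g_\tau}=-H_g\big(T(f+e_f)\,\cdot\,,\cdot\,\big),
$$
where $e_f$ is Hermitian and linear in $f$. For $k\gg0$ it satisfies
$\|e_f\|_{C^0}\le c_1\epsilon|f|$, with $c_1$ independent of $\epsilon,q,k$ and
$g$.
\end{lem}

\begin{proof}
The first formula follows from $\dot\alpha=-\frac12[f,\alpha]$. For the second,
differentiate the integrand $|e^sgv|^2e^{-k\varphi}\Omega^n$. Varying $g$ gives
the Hermitian part of $-e^sfe^{-s}$, and $s=O(\epsilon^2)+O(k^{-1})$. The
variations of $s$, $k\varphi$ and $\Omega$ are all $O(|\dot\alpha|)$, which is
$O(\epsilon|f|)$.
\end{proof}

\section{The Hessian}\label{hess}

Let $\T_g$ be the orthogonal complement of $T(\q)$ in the $H_g$-Hermitian
endomorphisms of $V$. In these directions $Z$ is convex by a definite amount. We
can afford to lose any fixed power of $k$, so crude estimates suffice.

Elliptic estimates on balls of radius $k^{-1/2}$ show that the derivatives of
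each fixed order of a unit vector in $(V,H_g)$ are tame. With (\ref{B}) this
makes $\|P\|_{C^2}$ tame. Also $\omega_{H_g}\ge\omega$ for $k\gg0$, by (\ref{om}).
Hence $\beta$ and its orthogonal left inverse $\pi$ have tame $C^1$ norms.

\begin{prop}\label{gap}
For $\epsilon$ small there is $C$, independent of $q$, such that for $k\gg0$
$$
\|A\|\le k^C\|\nu_A\|_{L^2}\qquad\text{whenever }|\alpha_g|\le\epsilon
\text{ and }A\in\T_g.
$$
\end{prop}

\begin{proof}
Drop the subscripts in (\ref{split}) and put $a=PAP$, an endomorphism of $E$.
Since $S$ is holomorphic, $\db P=(1-P)(\db P)P$. Therefore
\begin{equation}\label{two}
\db a=-\xi\beta^*,\qquad \db w=(\db\pi)\nu.
\end{equation}
The second identity holds because $w=\pi\xi$, $\pi\beta=\Id$, and $\xi,\beta$ are
holomorphic.

Take the trace of the first identity. As $\nu\perp\beta(T_X)$, we get
$\db\tr a=-\tr(\beta(w)\beta^*)$, which is a constant multiple of
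$\iota_w\omega_{H_g}$. So this form is $\db$-exact. By (\ref{csck}) there is no
nonzero holomorphic vector field $w$ with $\iota_w\omega$ $\db$-exact. Rellich's
lemma then gives a constant $c_2$ such that
\begin{equation}\label{rellich}
\|w\|_{L^2}\le c_2\|\db w\|_{L^2}
\end{equation}
whenever $\iota_w\omega'$ is $\db$-exact for some $\omega'$ in a fixed
$C^0$-neighbourhood of $\omega$. This applies to $\omega'=\omega_{H_g}/rk$. So by
(\ref{two}) the $L^2$ norms of $w$, of $\xi$ and of $\db a$ are, in turn, bounded
by tame multiples of $\|\nu\|_{L^2}$.

The condition $A\in\T_g$ says that $\mathrm{ev}A\,\mathrm{ev}^*=aB$ is orthogonal
to $\g$ with respect to $\Omega^n$. By (\ref{B}), the projection of $a$ to
$\g=\ker\db_0$ therefore has norm $O(k^{-1})\|a\|_{L^2}$. Since
$\db-\db_0=O(\epsilon)$, the elliptic estimate for $\db_0$ gives
$$
\|a\|_{L^2}\le c_3\big(\|\db a\|_{L^2}+\epsilon\|a\|_{L^2}\big)
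$$
for $k\gg0$, with $c_3$ independent of $\epsilon$. For $\epsilon$ small the last
term can be absorbed.

Finally $\tr(A^2P)=|a|^2+|\xi|^2$, and the $\Omega^n$-average of $P$ is
$T(B^{-1})\ge r/(2N)$. Integrating bounds $\|A\|$.
\end{proof}

Write $H_{g,A}=H_g(e^{-A}\,\cdot\,,\cdot\,)$.

\begin{cor}\label{tube}
There are $C_1,C_2$, independent of $q$, such that for $k\gg0$
$$
Z(H_{g,A})\ \ge\ Z(H_g)-k^{C_1-q}\|A\|+k^{-C_1}\|A\|^2
$$
whenever $|\alpha_g|\le\epsilon$, $A\in\T_g$ and $\|A\|\le k^{-C_2}$.
\end{cor}

\begin{proof}
Consider $Z(H_{g,\tau A})$ for $0\le\tau\le1$. By Lemma \ref{moment} its first
derivative at $0$ is a negligible multiple of $\|A\|$. By Proposition \ref{gap}
its second derivative at $0$ is at least $k^{-C}\|A\|^2$ for some $C$. The
integrand in (\ref{deriv}) is quadratic in $A$ and otherwise depends only on $P$
and $\partial P$. Along the geodesic these move by a tame multiple of $\|A\|$. So
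the second derivative changes by a tame multiple of $\|A\|^3$, which is less than
$\frac12k^{-C}\|A\|^2$ if $C_2$ is large.
\end{proof}

\section{Minimising the Chow norm}\label{min}

Gieseker stability enters only through the next result.

\begin{prop}\label{proper}
Fix $k\gg0$. Suppose that $E$ is Gieseker stable and $\eta=0$, or that $E$ is
Gieseker semistable and $\eta>0$. Then
$$
Z(H_g)+\eta\log\tr(g^*g)
$$
has compact sublevel sets on $\{g\in G\colon|\alpha_g|\le\epsilon\}$.
\end{prop}

\begin{proof}
Since $\det(e^sg)=1$, the potentials $\phi_{H_g}$ are bounded independently of
$g$, by (\ref{B}). Also $H_g$ is uniformly equivalent to
$$
H'_g(v,v)=\int_X|gv|^2_{h_0\otimes h_L^k}\,\omega^n.
$$
So we may replace $Z(H_g)$ by $N^{-1}\log\det H'_g$, which is defined on all of
$G$.

By Gram's formula, $\det H_g'$ is a multiple of the squared $L^2$ norm of
$g(v_1\wedge\ldots\wedge v_N)$ on $X^N$, where $(v_i)$ is a basis of $V$. Along
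$g=e^{\tau f/2}$, $f\in\p$, it is therefore a positive combination of
exponentials, and its logarithm is convex. The same is true of $\tr(g^*g)$, whose
logarithm has positive slope at infinity when $f\ne0$. Both functions are
invariant under left multiplication by unitary elements. As the unit sphere of
$\p$ is compact, it suffices to show that the slope of $\log\det H'_g$ is
nonnegative, and positive if $E$ is stable.

Let $E_a\subset E_0$ be the sum of the eigenbundles of $f$ with eigenvalue at
most $a$, and let $V_a\subset V$ consist of the sections with values in $E_a$.
Using a basis adapted to the $V_a$, and $\tr f=0$, the slope of
$N^{-1}\log\det H'_g$ is
$$
\int_\R\left(\frac{\rk E_a}r-\frac{\dim V_a}N\right)da.
$$
The subbundle $E_a$ need not be holomorphic in $E$. However, $V_a$ generates a
coherent subsheaf of $E$ of rank at most $\rk E_a$, so (\ref{LP}) gives the
required sign.
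\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
One direction is Proposition \ref{easy}. For the other, take $\eta=0$ if $E$ is
Gieseker stable, and $0<\eta\le k^{-q}$ if it is only semistable. Consider
$$
\Phi(g,A)=Z(H_{g,A})+\eta\log\tr(g^*g)
$$
on the nonempty set
$$
\{(g,A)\colon|\alpha_g|\le\epsilon,\ A\in\T_g,\ \|A\|\le k^{-C_2}\}.
$$
By Corollary \ref{tube} and Proposition \ref{proper}, $\Phi$ attains its minimum
at some $(g,A)$. Comparing with $(g,0)$ gives $\|A\|\le k^{2C_1-q}$. So $A$ is
negligible, and for $q$ large the constraint on $\|A\|$ is strict.

To vary $g$ along $g_\tau=e^{-\tau f/2}g$ we must also move $A$. Identify
$(V,H_{g_\tau})$ with $(V,H_g)$ by the positive square root of the ratio of the
inner products, and project $A$ orthogonally to $\T_{g_\tau}$. The operators
$T(f')$, $f'\in\q$, have tame derivatives in $\tau$, by differentiating their
defining integrals as in Lemma \ref{vary}. By (\ref{toep}) their Gram matrix has
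tame inverse. Thus the projection has tame derivative. Since $A$ is negligible,
the differential of $(g,A)\mapsto H_{g,A}$ differs negligibly from its value at
$(g,0)$. Likewise $M(H_{g,A})-M(H_g)$ is negligible.

We claim that $|\alpha_g|<\epsilon$. If not, vary $g$ in the direction
$f=\mu(\alpha_g)$. By Lemma \ref{vary} this decreases $|\alpha_g|$, so the
variation is allowed. By (\ref{deriv}), (\ref{toep}) and Lemmas \ref{moment} and
\ref{vary},
$$
rk\,\dot\Phi=-\langle f+e_f,m_0\rangle+O(k^{-1/2})
=-c\,|\mu(\alpha_g)|^2+O(\epsilon^5)+O(k^{-1/2}).
$$
By (\ref{null}) the first term is at most $-cc_0^2\epsilon^4$. So $\dot\Phi<0$
for $\epsilon$ small and $k\gg0$, a contradiction.

Thus $(g,A)$ is a critical point of $\Phi$. We check that its variations,
together with rescaling, move $H=H_{g,A}$ in every direction. Up to a negligible
error they are given by
$$
\q\oplus\T_g\longrightarrow T(\q)\oplus\T_g,\qquad
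(f,A')\longmapsto T(f+e_f)+A',
$$
where $e_{\Id}=0$. By Lemma \ref{vary} and (\ref{toep}),
$\|T(e_f)\|=O(\epsilon)\|T(f)\|$. So this map is invertible with tame inverse,
and the same is true of the exact differential. The derivative of
$\log\tr(g^*g)$ is $O(|f|)$, and $Z$ is scale invariant. We conclude that
\begin{equation}\label{small}
\|M(H)\|\le k^C\eta.
\end{equation}

Suppose that $E$ is semistable, and that some weighted filtration of $V$ has
$w<0$. Splitting it orthogonally for $H$ gives a geodesic from $H$ with slope $w$
at infinity. By convexity $\|M(H)\|\ge|w|/(\sum\rho_i^2)^{1/2}$. Letting
$\eta\to0$ with $k$ fixed contradicts (\ref{small}). So $(X,E(k))$ is Chow
semistable.

If $E$ is stable then $M(H)=0$. Suppose that the Hessian of $Z$ at $H$ vanishes
on $A'$, so that $\nu_{A'}=0$. Since $\omega_H/rk$ is close to $\omega$,
(\ref{two}) and (\ref{rellich}) give $w_{A'}=0$. Hence $\xi_{A'}=0$ and $PA'P$ is
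a holomorphic endomorphism of $E$. Stable bundles are simple, so $A'P=\lambda P$
for a constant $\lambda$. The images of the $P(x)$ span $V$, so $A'=\lambda\Id$.
Modulo scaling, $H$ is therefore a nondegenerate minimum of the convex function
$Z$. So $Z$ is proper, and $(X,E(k))$ is Chow stable.
\end{proof}

\section{Examples}\label{egs}

\subsection{Manifolds with nonnegative canonical bundle}
Hypothesis (\ref{csck}) holds if $L=K_X$, and for any $L$ if $c_1(X)=0$ in real
cohomology, by the theorems of Aubin and Yau \cite{Au,Y} and Bochner's formula.

\begin{cor}
Let $(X,L)$ be canonically polarised or Calabi--Yau, and let $E$ be slope stable.
For $k\gg0$ the Chow point of $X\subset\Gr(V,r)$ is $SL(V)$-stable, and so are
all its sufficiently high Hilbert points.
\end{cor}

On a curve of genus at least one, Theorem \ref{main} applies to every semistable
bundle. For a fixed bundle over $\C$ this recovers the stability theorems of
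\cite{GM,Sch}.

\subsection{Singular factors}
For a subsheaf $F$ which is not a subbundle, the ideal in (\ref{mum}) sees the
singularities of $E/F$. In codimension two their contribution has the same order
in $k$ as the Gieseker inequality, and the opposite sign.

\begin{thm}\label{K3}
Every polarised K3 surface $(X,L)$ carries a Gieseker stable vector bundle $E$ of
rank three such that $(X,E(k))$ is Chow unstable for all $k\gg0$.
\end{thm}

\begin{proof}
For $\ell\gg0$ there is a slope stable rank two bundle $F$ with trivial
determinant and $c_2(F)=2\ell+1$ (\cite{HL} Section 5.1). Take $\ell>18$ and let
$Y\subset X$ consist of $\ell$ distinct points. Since $H^2(F)=H^0(F^*)^*=0$, the
map $\operatorname{Ext}^1(\I_Y,F)\to F|_Y$ is onto. A class which is nonzero at
each point of $Y$ gives a locally free extension
$$
0\to F\to E\to\I_Y\to0.
$$

The bundle $E$ is slope semistable. Let $F'$ be a saturated subsheaf of degree
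zero and rank one or two. If $F'\cap F=0$ then $F'$ is a degree zero line bundle
inside $\I_Y$, which is impossible. Otherwise $F'\cap F$ has nonnegative degree,
so has rank two, and $F'=F$. Now
\begin{equation}\label{third}
\chi(\I_Y(k))-\tfrac13\chi(E(k))=\tfrac13\big(c_2(F)-2\ell\big)=\tfrac13>0,
\end{equation}
so $E$ is Gieseker stable.

Give weight $0$ to $H^0(F(k))$ and weight $1$ to a complement. By (\ref{third}),
$\sum\rho_i=(N+1)/3$ for $k\gg0$. The $2\times2$ minors of $F\to E$ generate
$\I_Y$, and this map has rank at least one everywhere. So the ideal in
(\ref{mum}) is $t\,(\I_Y+(t))$. Its blow up is the deformation to the normal cone
of $Y$, and $(c_1(E(k))-\Gamma)^3=-3D-\ell$. Since $N=\frac32k^2L^2+O(1)$ and
$D=9k^2L^2$,
$$
w=\frac1{3N}-\frac\ell{9D}=\frac{18-\ell}{81\,k^2L^2}+O(k^{-4}),
$$
which is negative for $k\gg0$.
\end{proof}

\end{document}
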